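\documentclass[12pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\calH}{\mathcal H}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\vol}[1]{\left|#1\right|}
\DeclareMathOperator*{\essinf}{ess\,inf}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\title{\bf Sharp existence thresholds for semipositone $p$-Laplacian problems with critical growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For small $\mu > 0$ we determine, up to a constant factor, how large $\lambda$ must be for the Dirichlet problem $-\Delta_p u = \lambda u^{p-1} + u^{p^\ast-1} - \mu$ to have a positive ground state. The result holds in every smooth bounded domain and for all $1 < p < N$, and the ground states persist beyond the first eigenvalue. As a consequence we answer a question of Perera, Shivaji, and Sim, apart from one borderline case. For $p = 2$, the equation $-\Delta u = \eps\,(u + u^{2^\ast-1} - 1)$ with small $\eps > 0$ has a positive solution if $N \ge 5$, and has none in strictly star-shaped domains if $N = 3, 4$.
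\end{abstract}

\section{Introduction}

Consider the semipositone problem of Br\'ezis--Nirenberg type
\begin{equation} \label{P}
\left\{\begin{aligned}
- \Delta_p\, u & = \lambda u^{p-1} + u^{p^\ast - 1} - \mu && \text{in } \Omega\\
u & > 0 && \text{in } \Omega\\
u & = 0 && \text{on } \partial\Omega
\end{aligned}\right.
\end{equation}
in a smooth bounded domain $\Omega \subset \R^N$, with $1 < p < N$, $p^\ast = Np/(N-p)$, and $\lambda, \mu > 0$. Write $\norm{u}^p = \int_\Omega |\nabla u|^p\, dx$ for $u \in W^{1,p}_0(\Omega)$, and let $\lambda_1$ be the first Dirichlet eigenvalue of $-\Delta_p$. The associated energy and Nehari set are
\begin{gather*}
I(u) = \int_\Omega \left(\frac{|\nabla u|^p}{p} - \frac{\lambda |u|^p}{p} - \frac{|u|^{p^\ast}}{p^\ast} + \mu u\right) dx,\\
\calN = \set{u \in W^{1,p}_0(\Omega) : u > 0 \text{ in } \Omega,\ I'(u)\, u = 0}.
\end{gather*}
As in Perera et al.\ \cite{PSS}, a \emph{ground state} is a weak solution of \eqref{P} at which $\inf_\calN I$ is attained.

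When $\mu = 0$ and $N \ge p^2$, solutions exist for all $\lambda \in (0,\lambda_1)$ by Br\'ezis and Nirenberg \cite{BN} and Guedda and V\'eron \cite{GV}. When $\mu > 0$, the reaction term is negative at the origin and the maximum principle no longer gives positivity. Subcritical problems of this kind were treated by Castro et al.\ \cite{CFL}, Chhetri et al.\ \cite{CDS}, and Costa et al.\ \cite{CRT,CTY}, among others. In the critical case, the main theorem of \cite{PSS} gives a ground state of \eqref{P} when $N \ge p^2$, $0 < \lambda < \lambda_1$, and $0 < \mu < \mu^\ast(\lambda)$. Dhanya et al.\ \cite{DJKT} proved the analog for the fractional $p$-Laplacian under the corresponding restrictions. The number $\mu^\ast(\lambda)$ comes from a compactness argument at fixed $\lambda$, which gives no information on its size as $\lambda \to 0$, where the solutions concentrate.

Here we find the optimal relation between the two small parameters, and we also treat $N < p^2$ and $\lambda \ge \lambda_1$. Put $L(t) = \log\, (e + 1/t)$ and
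\[
\gamma = \frac{p\,(N - p^2)}{(p-1)(N-p)}, \qquad
\omega(\mu) = \begin{cases}
1, & p > \sqrt N\\
1/L(\mu), & p = \sqrt N\\
\mu^\gamma, & 2N/(N+1) < p < \sqrt N\\
\mu^p L(\mu), & p = 2N/(N+1)\\
\mu^p, & p < 2N/(N+1).
\end{cases}
\]
Our main result is the following.

\begin{theorem} \label{T1}
If $N \ge p^2$, then there exist $\lambda^\ast > \lambda_1$, $\mu^\ast > 0$, and $b > a > 0$, depending only on $p$ and $\Omega$, such that for every $\mu \in (0,\mu^\ast)$, problem \eqref{P} has
\begin{enumerate}
\item a ground state $u \in C^{1,\alpha}(\overline\Omega)$, for some $\alpha \in (0,1)$, if $b\, \omega(\mu) \le \lambda \le \lambda^\ast$,
\item no ground state if $0 < \lambda \le a\, \omega(\mu)$.
\end{enumerate}
\end{theorem}

Since $\omega(\mu) \to 0$ as $\mu \to 0$ when $N \ge p^2$, part (i) contains the main theorem of \cite{PSS}. For $p = 2$ and $N \ge 5$, the threshold for $\mu$ is of order $\lambda^{(N-2)/(2N-8)}$ as $\lambda \to 0$. This agrees with the size of the Br\'ezis--Nirenberg solution away from its concentration point, found by Han \cite{Han} and Rey \cite{Rey}. Positivity for $\lambda$ slightly above $\lambda_1$ is in the spirit of the anti-maximum principle of Cl\'ement and Peletier \cite{CP}.

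In low dimensions the threshold can be identified exactly. Let $S$ be the best Sobolev constant and set
\[
D(u) = \norm{u}^p - S \left(\int_\Omega |u|^{p^\ast} dx\right)^{p/p^\ast}, \qquad \lambda_\ast = \inf_{u \in W^{1,p}_0(\Omega) \setminus \set{0}}\, \frac{D(u)}{\int_\Omega |u|^p\, dx}.
\]
Testing with a first eigenfunction shows that $0 \le \lambda_\ast < \lambda_1$. This is the usual critical parameter for $\mu = 0$, and its positivity for $N < p^2$ is known (see Br\'ezis and Nirenberg \cite{BN}, Egnell et al.\ \cite{EPT}, and Angeloni and Esposito \cite{AE}).

\begin{theorem} \label{T2}
If $N < p^2$, then $\lambda_\ast > 0$, and there exists $\lambda^\ast > \lambda_1$ such that for each $\lambda \in (\lambda_\ast,\lambda^\ast]$, problem \eqref{P} has a ground state $u \in C^{1,\alpha}(\overline\Omega)$ for all sufficiently small $\mu > 0$. If $0 < \lambda \le \lambda_\ast$, then it has no ground state for any $\mu > 0$.
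\end{theorem}

Let
\[
N_p = \frac{p}{2\,(p-1)} \left(p^2 - 2 + \sqrt{p^4 - 4p^2 + 4p}\right)
\]
be the positive root of $Q(N) = (p-1) N^2 - p\,(p^2-2) N - p^2$. Then $N_p > p^2$ and $N_2 = 2 + 2\sqrt 2$. We call $\Omega$ strictly star-shaped if, after a translation, $x \cdot n > 0$ on $\partial\Omega$, where $n$ is the outer unit normal. In such domains, and up to dimension $N_p$, the same function $\omega$ governs all solutions, whatever their energy.

\begin{theorem} \label{T3}
If $N \le N_p$ and $\Omega$ is strictly star-shaped, then there exists $a > 0$ such that problem \eqref{P} has no weak solution when $\mu > 0$ and $0 < \lambda \le a\, \omega(\mu)$.
\end{theorem}

The solvability of
\begin{equation} \label{Pe}
\left\{\begin{aligned}
- \Delta_p\, u & = \eps \left(u^{p-1} + u^{p^\ast - 1} - 1\right) && \text{in } \Omega\\
u & > 0 && \text{in } \Omega\\
u & = 0 && \text{on } \partial\Omega
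\end{aligned}\right.
\end{equation}
for small $\eps > 0$ was left open in \cite[Remark 1.3]{PSS}. Multiplying $u$ by $\eps^{1/(p^\ast - p)}$ turns \eqref{Pe} into \eqref{P} with $\lambda = \eps = \mu^{\gamma_0}$, where $\gamma_0 = (p^\ast - p)/(p^\ast - 1) \in (0,1)$, and preserves ground states. Up to a logarithmic factor, $\omega(\mu)$ equals $\mu^{\min \set{\gamma_+,\, p}}$, where $\gamma_+ = \max \set{\gamma,0}$, and
\[
\gamma - \gamma_0 = \frac{p\, Q(N)}{(p-1)(N-p)(Np - N + p)}.
\]
So as $\eps \to 0$, the ratio $\omega(\mu)/\lambda$ tends to $0$ if $N > N_p$ and to $\infty$ if $N < N_p$. Theorems \ref{T1}--\ref{T3} therefore give the following answer.

\begin{theorem} \label{T4}
The following hold for all sufficiently small $\eps > 0$.
\begin{enumerate}
\item If $N > N_p$, then problem \eqref{Pe} has a ground state $u \in C^{1,\alpha}(\overline\Omega)$.
\item If $N < N_p$, then problem \eqref{Pe} has no ground state, and it has no weak solution at all if $\Omega$ is strictly star-shaped.
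\end{enumerate}
For $p = 2$, these are the cases $N \ge 5$ and $N = 3, 4$, respectively.
\end{theorem}

Let us describe the proofs. We minimize $I$ over the nonnegative functions satisfying the Nehari constraint. By the weak Harnack inequality, a minimizer $u$ that is not a ground state is $O(\mu^{1/(p-1)})$ outside a set of small measure. We can then symmetrize its peak, place it well inside $\Omega$, and raise it by a constant. For small $\lambda$ this lowers the energy unless the mass $m = \int_\Omega u^{p^\ast - 1} dx$ is $O(\mu)$. Conversely, a ground state has $\mu = O(m)$. So positivity is decided by the ratio $m/\mu$, which we estimate through the energy. No blow-up analysis is needed, and the concentration point never has to be located. Raising a function by a constant is the device used by Br\'ezis and Lieb \cite{BL} to obtain remainder terms in the Sobolev inequality. Theorem \ref{T3} is proved by combining the Pohozaev identity with a covering argument, which takes the place of an energy bound.

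\begin{remark}
Theorem \ref{T4} does not decide the case $N = N_p$, which cannot occur for $p = 2$. We do not know whether Theorem \ref{T3} holds for $N > N_p$, and we do not determine the best value of $\lambda^\ast$.
\end{remark}

\section{Preliminaries}

Functions in $W^{1,p}_0$ are extended by zero, and integrals with no indicated domain are taken over $\R^N$. We write $B_r = B_r(0)$ and assume that $0 \in \Omega$. Unless stated otherwise, $C$ denotes positive constants depending only on $p$ and $\Omega$; they never depend on $\lambda$ or $\mu$. Let
\[
p' = \frac{p}{p-1}, \qquad q = \frac{N(p-1)}{N-p}.
\]
Then $p - 1 < q < p^\ast - 1$ and $p^\ast/p = q/(p-1) = p^\ast - q$. Moreover, $q - p$ has the sign of $p^2 - N$, and $q - 1$ has the sign of $p - 2N/(N+1)$. For $s \in \set{1,p}$ and $t > 0$, put
\[
\Psi_s(t) = \begin{cases}
t^{s/(p-1)}, & s < q\\
t^{p^\ast/p} L(t), & s = q\\
t^{p^\ast - s}, & s > q.
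\end{cases}
\]
Checking each case gives
\begin{equation} \label{omega}
\omega(t) = \frac{t\, \Psi_1(t)}{\Psi_p(t)} \quad (t > 0), \qquad t^{p'} \le t\, \Psi_1(t) \quad (0 < t \le 1).
\end{equation}
If $F$ is any of $\Psi_1$, $\Psi_p$, $\omega$, or, when $q \le 1$, $\Psi_1/\Psi_p$, then for each $B > 0$ there is a constant $C_B$ such that
\begin{equation} \label{mono}
0 < t_1 \le B t_2 \implies F(t_1) \le C_B\, F(t_2).
\end{equation}

We will use the fact that any $u \in W^{1,p}_0(\Omega)$ with $|\Delta_p u| \le \text{const}\, (1 + |u|^{p^\ast - 1})$ belongs to $C^{1,\alpha}(\overline\Omega)$ for some $\alpha \in (0,1)$ (see Guedda and V\'eron \cite{GV}, Lieberman \cite{Lie}, and de Figueiredo et al.\ \cite[Proposition 3.7]{FGU}). This applies to every weak solution of \eqref{P}.

If $u \in W^{1,p}_0(\Omega)$ and $\int u > 0$, then
\begin{equation} \label{fiber}
t^{1-p}\, \frac{d}{dt}\, I(tu) = \norm{u}^p - \lambda \int |u|^p - t^{p^\ast - p} \int |u|^{p^\ast} + \mu\, t^{1-p} \int u
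\end{equation}
decreases from $+\infty$ to $-\infty$ on $(0,\infty)$, with negative derivative. Its unique zero $t(u)$ is a $C^1$ function of $u$ by the implicit function theorem. Hence
\[
J(u) := \max_{t \ge 0}\, I(tu) = I(t(u)\, u)
\]
is $C^1$ on the open set $\set{\int u > 0}$, and $J'(u) = I'(u)$ when $t(u) = 1$. Let $P$ be the cone of nonnegative functions in $W^{1,p}_0(\Omega)$, and set
\[
\calM = \set{u \in P \setminus \set{0} : t(u) = 1}, \qquad c_{\lambda,\mu} = \inf_\calM I = \inf_{P \setminus \set{0}} J, \qquad c_\infty = \frac{1}{N}\, S^{N/p}.
\]
By a \emph{minimizer} we mean a function $u \in \calM$ with $I(u) = c_{\lambda,\mu}$. Since positive functions are dense in $P$ and $J$ is continuous, $\inf_\calN I = c_{\lambda,\mu}$. Thus the ground states are exactly the minimizers that solve \eqref{P}. Differentiating $J(u + s\varphi)$ at $s = 0$ shows that every minimizer satisfies
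\begin{equation} \label{EL}
I'(u)\, \varphi \ge 0 \ \text{ if } \varphi \in P, \qquad I'(u)\, \varphi = 0 \ \text{ if } \varphi \in W^{1,p}_0(\Omega),\ |\varphi| \le \text{const} \cdot u.
\end{equation}
For $u \in \calM$ we have
\begin{equation} \label{nehari}
\norm{u}^p + \mu \int u = \lambda \int u^p + \int u^{p^\ast}, \qquad I(u) = \frac{1}{N} \int u^{p^\ast} + \frac{\mu}{p'} \int u.
\end{equation}
The first identity and the Poincar\'e and Sobolev inequalities give
\begin{equation} \label{lower}
\norm{u}^p \le 2 \int u^{p^\ast} \quad \text{and} \quad \int u^{p^\ast} \ge (S/2)^{N/p} \qquad \text{if } u \in \calM,\ \lambda \le \lambda_1/2.
\end{equation}

We begin with an upper bound for the level $c_{\lambda,\mu}$.

\begin{lemma} \label{Ltest}
We have $c_{\lambda,\mu} \le c_\infty$ for all $\lambda, \mu > 0$. There exists $\sigma_0 > 0$ such that
\begin{equation} \label{upper}
c_{\lambda,\mu} \le c_\infty - \frac{\lambda}{C}\, \Psi_p(\sigma) + C \left(\sigma^{p'} + \mu\, \Psi_1(\sigma)\right)
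\end{equation}
whenever $\lambda \le \lambda_1/2$, $\mu \le 1$, and $0 < \sigma \le \sigma_0$. If $N \ge p^2$, then $\lambda_\ast = 0$.
\end{lemma}

\begin{proof}
Let $U(x) = C_{N,p}\, (1 + |x|^{p'})^{-(N-p)/p}$ be the Sobolev extremal (see Talenti \cite{Tal}), normalized by $\int |\nabla U|^p = \int U^{p^\ast} = S^{N/p}$. It is comparable to $(1 + |x|)^{-N/q}$. Fix $r$ with $B_r \subset \Omega$. For small $\sigma > 0$, put
\[
\delta = \sigma^{p/(N-p)}, \qquad U_\sigma(x) = \sigma^{-1}\, U(x/\delta), \qquad v = (U_\sigma - h)_+ \in P,
\]
where $h \le C \sigma^{1/(p-1)}$ is the value of $U_\sigma$ on $\partial B_r$. Since $p^\ast - 1 > q$, we have $\int U_\sigma^{p^\ast - 1} = C \sigma$. Hence, by convexity,
\begin{equation} \label{bubble}
\norm{v}^p \le S^{N/p}, \qquad \int v^{p^\ast} \ge \int U_\sigma^{p^\ast} - p^\ast h \int U_\sigma^{p^\ast - 1} \ge S^{N/p} - C \sigma^{p'}.
\end{equation}
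For $\rho \in \set{r/2,r}$ and $s \in \set{1,p}$, the integral $\int_{B_\rho} U_\sigma^s = \sigma^{p^\ast - s} \int_{B_{\rho/\delta}} U^s$ is comparable to $\Psi_s(\sigma)$. Also $v \ge U_\sigma/C$ on $B_{r/2}$ when $\delta \le r$. So $\int v \le C \Psi_1(\sigma)$ and $\int v^p \ge \Psi_p(\sigma)/C$. With $t = t(v)$, it follows that
\[
c_{\lambda,\mu} \le I(tv) \le S^{N/p} \left(\frac{t^p}{p} - \frac{t^{p^\ast}}{p^\ast}\right) - \frac{\lambda t^p}{C}\, \Psi_p(\sigma) + C t^{p^\ast} \sigma^{p'} + C t \mu\, \Psi_1(\sigma).
\]
The first term on the right is at most $c_\infty$. By \eqref{fiber} and \eqref{bubble}, $t \le C$ when $\sigma$ is small and $\mu \Psi_1(\sigma) \le 1$, so letting $\sigma \to 0$ gives $c_{\lambda,\mu} \le c_\infty$. If $\lambda \le \lambda_1/2$, then \eqref{lower} applied to $tv$ gives $t \ge 1/C$, and \eqref{upper} follows. Finally, $D(v) \le C \sigma^{p'}$ by \eqref{bubble}, and $\sigma^{p'}/\Psi_p(\sigma) \to 0$ if $N \ge p^2$.
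\end{proof}

By Lemma \ref{Ltest} and \eqref{nehari}, every minimizer satisfies $\int u^{p^\ast} \le S^{N/p}$, that is, $\int u^{p^\ast} \le S\, (\int u^{p^\ast})^{p/p^\ast}$. Using \eqref{nehari} again, we record that
\begin{equation} \label{deficit}
\int u^{p^\ast} \le S^{N/p}, \qquad D(u) + \mu \int u \le \lambda \int u^p \qquad \text{for every minimizer } u.
\end{equation}

\begin{lemma} \label{Lmin}
If $\lambda, \mu > 0$ and $c_{\lambda,\mu} < c_\infty$, then a minimizer exists.
\end{lemma}

\begin{proof}
A minimizing sequence $(u_j) \subset \calM$ is bounded in $W^{1,p}_0(\Omega)$ by \eqref{nehari}. There is a constant $C_{\lambda,\mu}$ such that $\lambda s^p \le \mu s + C_{\lambda,\mu}\, s^{p^\ast}$ for all $s \ge 0$. So $\norm{u_j}^p \le (1 + C_{\lambda,\mu}) \int u_j^{p^\ast}$, and $\int u_j^{p^\ast}$ is bounded away from zero. Along a subsequence, $u_j \to u \in P$ weakly in $W^{1,p}_0(\Omega)$ and strongly in $L^p(\Omega)$. By the concentration compactness principle of Lions \cite[Lemma I.1]{Lio}, we may also assume that
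\[
\lim \int u_j^{p^\ast} = \int u^{p^\ast} + \sum_i \nu_i, \qquad \lim \norm{u_j}^p \ge \norm{u}^p + S \sum_i \nu_i^{p/p^\ast}
\]
for an at most countable family of numbers $\nu_i > 0$. Put $\nu = \sum_i \nu_i$. Since $\sum_i \nu_i^{p/p^\ast} \ge \nu^{p/p^\ast}$ and $I(u_j) \ge I(t u_j)$,
\[
c_{\lambda,\mu} \ge I(tu) + H(t) \quad \text{for all } t > 0, \qquad \text{where } H(t) = \frac{t^p}{p}\, S \nu^{p/p^\ast} - \frac{t^{p^\ast}}{p^\ast}\, \nu.
\]
Suppose that $\nu > 0$. Then $H$ attains its maximum $c_\infty$ at some $t_0 > 0$ and is positive on $(0,t_0]$. If $u = 0$ or $t(u) \ge t_0$, then $I(t_0 u) \ge 0$ and so $c_{\lambda,\mu} \ge c_\infty$. Otherwise, taking $t = t(u)$ gives $c_{\lambda,\mu} > J(u)$. Both are impossible, so $\nu = 0$. Then $u \ne 0$ and $J(u) \le c_{\lambda,\mu}$, so $t(u)\, u$ is a minimizer.
\end{proof}

Our criterion for positivity uses the weak Harnack inequality in the following form. If $E \subset \Omega$ is compact with positive measure, $0 \le w \in W^{1,p}(\Omega)$, and $- \Delta_p w + w^{p-1} \ge 0$ weakly in $\Omega$, then
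\begin{equation} \label{harnack}
\left(\int_E w^{p-1}\right)^{1/(p-1)} \le C(p,E,\Omega)\, \essinf_E w.
\end{equation}
This follows from the local inequality of Trudinger \cite[Theorem 1.2]{Tru} by a finite chain of overlapping cubes. The barrier below is a standard one for semipositone problems (see, e.g., Chhetri and Shivaji \cite{CS}).

\begin{lemma} \label{Lpos}
For each $\eta > 0$ there exists $K = K(\eta,p,\Omega) \ge 1$ such that, for all $\lambda, \mu > 0$, every minimizer $u$ that is not a ground state satisfies
\[
\vol{\set{u > K \mu^{1/(p-1)}}} \le \eta.
\]
\end{lemma}

\begin{proof}
Let $\varphi_1 \in C^1(\overline\Omega)$ be a positive first eigenfunction, so that $\nabla \varphi_1 \ne 0$ on $\partial\Omega$ by the Hopf lemma (see V\'azquez \cite{Vaz}). The function $\psi = \varphi_1^{p'}/p'$ satisfies
\[
- \Delta_p\, \psi = - \operatorname{div} \left(\varphi_1\, |\nabla \varphi_1|^{p-2}\, \nabla \varphi_1\right) = \lambda_1 \varphi_1^p - |\nabla \varphi_1|^p.
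\]
After multiplying $\varphi_1$ by a constant, we have $- \Delta_p \psi \le -1$ outside a compact set $E \subset \Omega$ of positive measure with $\vol{\Omega \setminus E} \le \eta/2$.

Let $u$ be a minimizer and put $v = \mu^{-1/(p-1)}\, u$. Then $- \Delta_p v \ge -1$ by \eqref{EL}, so \eqref{harnack} applies to $w = v + 1$. If $\vol{\set{v > K}} > \eta$, it gives
\[
K\, (\eta/2)^{1/(p-1)} \le C(p,E,\Omega)\, \big(\essinf_E v + 1\big).
\]
For $K$ large this implies $v \ge \max \psi$ on $E$. Then $(\psi - v)_+ \in P$ vanishes on $E$, so
\[
\int \left(|\nabla \psi|^{p-2}\, \nabla \psi - |\nabla v|^{p-2}\, \nabla v\right) \cdot \nabla (\psi - v)_+ \le 0,
\]
and hence $v \ge \psi$ in $\Omega$. Thus $u$ is bounded away from zero on compact subsets of $\Omega$. By \eqref{EL}, $I'(u)\, \varphi = 0$ for all $\varphi \in C^\infty_0(\Omega)$, so $u$ is a ground state.
\end{proof}

The last lemma of this section combines the device of Br\'ezis and Lieb \cite{BL} with truncation and symmetrization.

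\begin{lemma} \label{Llift}
Let $u \in P$ and $k, r > 0$ satisfy $\vol{\set{u > k}} \le \vol{B_r}$. Then there is a nonnegative $z \in W^{1,p}_0(B_{2r}) \setminus \set{0}$ such that
\begin{gather*}
\int |\nabla z|^p \le \norm{u}^p + C k^p r^{N-p}, \qquad \int z \le \int u + C k r^N,\\
\int z^s \ge \int_{\set{u > k}} (u + k)^s \quad \text{for all } s > 0.
\end{gather*}
\end{lemma}

\begin{proof}
Let $w$ be the Schwarz symmetrization of $(u - k)_+$. It vanishes outside $B_r$, and $\int |\nabla w|^p \le \norm{u}^p$ by the P\'olya--Szeg\H{o} inequality. Take
\[
z(x) = w(x) + 2k \min \set{1,\, (2 - |x|/r)_+}.
\]
The gradient of the second summand vanishes in $B_r$, which gives the first inequality. The other two follow from equimeasurability, since $z = w + 2k$ on $\set{w > 0}$.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

First we treat values of $\lambda$ that stay away from $\lambda_\ast$. The lemmas of this section hold for all $1 < p < N$.

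\begin{lemma} \label{Laway}
There exists $\lambda^\ast > \lambda_1$ with the following property. For each $\ell \in (\lambda_\ast,\lambda_1]$ there is a $\mu_\ell > 0$ such that problem \eqref{P} has a ground state whenever $\ell \le \lambda \le \lambda^\ast$ and $0 < \mu < \mu_\ell$.
\end{lemma}

\begin{proof}
Since $\ell > \lambda_\ast$, there is a $v \in P$ with $\int v^{p^\ast} = 1$ and $S_\ell := \norm{v}^p - \ell \int v^p < S$. So there is a $\beta < c_\infty$ such that
\[
c_{\lambda,\mu} \le \max_{t \ge 0} \left(\frac{S_\ell\, t^p}{p} - \frac{t^{p^\ast}}{p^\ast} + \mu t \int v\right) \le \beta
\]
for all $\lambda \in [\ell,2\lambda_1]$ and all $\mu$ below a bound depending on $\ell$. Let $u$ be a minimizer, given by Lemma \ref{Lmin}. Since $\int u^{p^\ast} \le N \beta$, the Sobolev inequality gives $\int u^{p^\ast} \le (1 - 2\theta) \norm{u}^p$, where $2\theta = 1 - (N\beta)^{p/N}/S > 0$. Thus $2\theta \norm{u}^p \le \lambda \int u^p$ by \eqref{nehari}.

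Choose $\eta$ with $2 \lambda_1\, \eta^{p/N} = \theta S$, and let $K$ be as in Lemma \ref{Lpos}. Suppose that $u$ is not a ground state. Splitting $\int u^p$ at the level $K \mu^{1/(p-1)}$ and using the H\"older and Sobolev inequalities above that level, we get
\[
2\theta \norm{u}^p \le 2 \lambda_1 K^{p-1} \mu \int u + \theta \norm{u}^p.
\]
Hence $\norm{u}^p \le C_\ell\, \mu \int u$, where $C_\ell \ge 1$ depends only on $\ell$, $p$, and $\Omega$. In particular, $\norm{u}^{p-1} \le C C_\ell\, \mu$. Now \eqref{nehari} gives
\[
\frac{1}{C_\ell} \le \frac{\mu \int u}{\norm{u}^p} \le \frac{\lambda}{\lambda_1} - 1 + S^{-p^\ast/p}\, (C C_\ell\, \mu)^{(p^\ast - p)/(p-1)}.
\]
This is impossible if $\lambda \le \lambda_1 (1 + 1/(2 C_\ell))$ and $\mu$ is below a bound depending on $\ell$. Applying this once with the given $\ell$ and once with $\ell = \lambda_1$ proves the lemma with $\lambda^\ast = \lambda_1 (1 + 1/(2 C_{\lambda_1}))$.
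\end{proof}

Next we consider small $\lambda$. For a minimizer $u$, put
\[
m = \int u^{p^\ast - 1}, \qquad A(k) = \vol{\set{u > k}}.
\]
By \eqref{deficit} and the H\"older inequality, $0 < m \le C$. The following lemma estimates the terms in \eqref{deficit} by means of $m$.

\begin{lemma} \label{Lmass}
There exists $\lambda_0 \in (0,\lambda_1/2]$ such that for all $\lambda \in (0,\lambda_0]$ and $\mu > 0$, every minimizer $u$ satisfies
\begin{enumerate}
\item $\lambda \int u^{p-1} \le m$ and $\int u^p \le C\, \Psi_p(m)$,
\item $D(u) \ge m^{p'}/C$,
\item $\int u \ge \Psi_1(m)/C$ if $q \le 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use the standard truncation estimate for equations with $L^1$ data (see B\'enilan et al.\ \cite{BBG}). Let $M = m + \lambda \int u^{p-1}$. Taking $\varphi = \min \set{u,k}$ in the equality in \eqref{EL} and using the Sobolev inequality gives $S k^p A(k)^{p/p^\ast} \le \norm{\varphi}^p \le k M$, so
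\begin{equation} \label{weak}
A(k) \le C M^{p^\ast/p}\, k^{-q}, \quad k > 0.
\end{equation}
In the formula $\int u^{p-1} = (p-1) \int_0^\infty k^{p-2} A(k)\, dk$, use $A(k) \le \vol{\Omega}$ for $k \le M^{1/(p-1)}$ and \eqref{weak} for larger $k$. Since $q > p - 1$, this gives $\int u^{p-1} \le CM$. Hence $M \le 2m$ if $\lambda_0$ is small, which is the first assertion. Together with \eqref{deficit}, this yields
\begin{equation} \label{dist}
A(k) \le C \min \set{1,\ m^{p^\ast/p}\, k^{-q},\ k^{-p^\ast}}.
\end{equation}
If $m \le 1$, it follows that
\[
\int u^p \le C \left(m^{p'} + m^{p^\ast/p} \int_{m^{1/(p-1)}}^{1/m} k^{p-1-q}\, dk + m^{p^\ast - p}\right) \le C\, \Psi_p(m).
\]
If $m > 1$, then $\int u^p \le C \le C\, \Psi_p(m)$ by \eqref{deficit}.

(ii) By \eqref{dist},
\[
\int_{\set{u \le k}} u^{p^\ast - 1} \le C m^{p^\ast/p}\, k^{p^\ast - 1 - q} = C m\, (km)^{p^\ast/p - 1}.
\]
Fix a constant $\kappa \in (0,1]$ so that the right-hand side is at most $m/4$ when $km \le \kappa$. For such $k$ we have $A(k) > 0$, and we apply Lemma \ref{Llift} with $\vol{B_r} = A(k)$. The resulting function satisfies
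\[
\int z^{p^\ast} \ge \int u^{p^\ast} - k \int_{\set{u \le k}} u^{p^\ast - 1} + k \int_{\set{u > k}} u^{p^\ast - 1} \ge \int u^{p^\ast} + \frac{km}{2}.
\]
Since $\int u^{p^\ast} \le S^{N/p}$ and $km \le 1$, this implies $(\int z^{p^\ast})^{p/p^\ast} \ge (\int u^{p^\ast})^{p/p^\ast} + km/C$. The Sobolev inequality for $z$ in $\R^N$ now gives
\begin{equation} \label{key}
km \le C \left(D(u) + k^p A(k)^{p/p^\ast}\right), \quad 0 < k \le \kappa/m.
\end{equation}
Take $k = \theta m^{1/(p-1)}$ with a small constant $\theta > 0$, which is allowed since $m \le C$. As $A(k) \le \vol{\Omega}$, we get $(\theta - C \theta^p)\, m^{p'} \le C D(u)$, and (ii) follows.

(iii) Since $q < p$, we have $D(u) \le C \lambda m^{p^\ast - p}$ by \eqref{deficit} and (i). So there is a constant $C_1$ such that the term $C D(u)$ in \eqref{key} is at most $km/2$ when $k \ge k_0 := C_1 \lambda m^{p^\ast - p - 1}$. Hence
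\[
A(k) \ge \frac{1}{C}\, m^{p^\ast/p}\, k^{-q} \quad \text{for } k_0 \le k \le k_1 := \kappa/m.
\]
Since $m \le C$, decreasing $\lambda_0$ ensures that
\[
\frac{k_1}{k_0} = \frac{\kappa}{C_1 \lambda\, m^{p^\ast - p}} \ge \left(e + \frac{1}{m}\right)^{p^\ast - p}.
\]
Then $\int u \ge \int_{k_0}^{k_1} A(k)\, dk$, and the last integral is at least $m^{p^\ast - 1}/C$ if $q < 1$ and at least $m^{p^\ast/p} L(m)/C$ if $q = 1$.
\end{proof}

Now we show that a minimizer can fail to be a ground state only if its mass is small.

\begin{lemma} \label{Lsmall}
There exists $\mu_0 \in (0,1]$ such that if $\lambda \le \lambda_1/2$, $\mu \le \mu_0$, and $u$ is a minimizer that is not a ground state, then $m \le C \mu$.
\end{lemma}

\begin{proof}
Fix $r$ with $B_{2r} \subset \Omega$. Let $K$ be given by Lemma \ref{Lpos} for $\eta = \vol{B_r}$, and put $\mu_0 = K^{1-p}$ and $k = K \mu^{1/(p-1)}$. Then $\mu \le k^{p-1} \le 1$ and $A(k) \le \vol{B_r}$. The function $z$ of Lemma \ref{Llift} belongs to $P \setminus \set{0}$ and satisfies
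\begin{gather*}
\norm{z}^p \le \norm{u}^p + C k^p, \qquad \mu \int z \le \mu \int u + C k^p, \qquad \int z^p \ge \int u^p - C k^p,\\
\int z^{p^\ast} \ge \int_{\set{u > k}} \left(u^{p^\ast} + p^\ast k\, u^{p^\ast - 1}\right) \ge \int u^{p^\ast} + p^\ast km - C k^p.
\end{gather*}
By \eqref{lower} and \eqref{deficit}, $\norm{u} \le C$, and hence $\norm{z} \le C$. Applying \eqref{lower} to $t(z)\, z$ shows that $t := t(z) \ge 1/C$. Therefore
\[
I(u) \le I(tz) \le I(tu) + C\, (t + t^p + t^{p^\ast})\, k^p - t^{p^\ast} km \le I(u) + t^{p^\ast} (C k^p - km).
\]
So $m \le C k^{p-1} \le C \mu$.
\end{proof}

With these lemmas in hand, the two theorems follow quickly.

\begin{proof}[Proof of Theorem \ref{T1}]
(i) Since $\lambda_\ast = 0$ by Lemma \ref{Ltest}, Lemma \ref{Laway} with $\ell = \lambda_0$ covers the range $\lambda_0 \le \lambda \le \lambda^\ast$. So let $\lambda \le \lambda_0$ and $\mu \le \mu_0$.

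Suppose that there is a minimizer $u$ that is not a ground state. Choose $t$ with $t^{p^\ast} \int u^{p^\ast} = S^{N/p}$. Then $t \le C$ by \eqref{lower}, and $\norm{tu}^p \ge S^{N/p}$ by the Sobolev inequality. Lemma \ref{Lmass}\,(i), Lemma \ref{Lsmall}, and \eqref{mono} give
\begin{equation} \label{gap}
c_{\lambda,\mu} \ge I(tu) \ge c_\infty - C \lambda \int u^p \ge c_\infty - C_2\, \lambda\, \Psi_p(\mu),
\end{equation}
where $C_2$ depends only on $p$ and $\Omega$.

On the other hand, take $\sigma = B \mu$ in \eqref{upper}. Since $q \le p$, we have $\Psi_p(B\mu)/\Psi_p(\mu) \to B^{p^\ast - p}$ as $\mu \to 0$. Fixing $B$ large and using \eqref{omega} and \eqref{mono}, we find a constant $b$ such that
\[
c_{\lambda,\mu} \le c_\infty - (C_2 + 2)\, \lambda\, \Psi_p(\mu) + b\, \mu\, \Psi_1(\mu)
\]
for all $\lambda \le \lambda_0$ and all $\mu$ below a bound independent of $\lambda$. If $\lambda \ge b\, \omega(\mu)$, then $c_{\lambda,\mu} \le c_\infty - (C_2 + 1)\, \lambda\, \Psi_p(\mu)$ by \eqref{omega}. So a minimizer exists by Lemma \ref{Lmin}, and it is a ground state because \eqref{gap} fails.

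(ii) Let $u$ be a ground state with $\lambda \le \lambda_0$. Test \eqref{P} with $\min \set{u/k,1}$, drop the nonnegative gradient term, and let $k \to 0$. Since $u > 0$ in $\Omega$, this and Lemma \ref{Lmass}\,(i) give
\begin{equation} \label{flux}
\mu \vol{\Omega} \le \lambda \int u^{p-1} + m \le 2m.
\end{equation}
If $q > 1$, then \eqref{deficit} and Lemma \ref{Lmass}\,(i),\,(ii) give $\omega(m) = m^{p'}/\Psi_p(m) \le C \lambda$. If $q \le 1$, then \eqref{deficit} and Lemma \ref{Lmass}\,(i),\,(iii) give $\mu\, \Psi_1(m)/\Psi_p(m) \le C \lambda$. In both cases, \eqref{flux} and \eqref{mono} yield
\begin{equation} \label{nec}
\omega(\mu) \le C \lambda.
\end{equation}
For $\mu \le 1$, this also holds when $\lambda > \lambda_0$, since $\omega$ is bounded on $(0,1]$. So (ii) holds with any $a < \min \set{b,1/C}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Existence follows from Lemma \ref{Laway}. If $u$ is a ground state, then $D(u) < \lambda \int u^p$ by \eqref{deficit}, so $\lambda > \lambda_\ast$. The proof of \eqref{nec} did not use $N \ge p^2$, and now $\omega \equiv 1$, so ground states with $\mu \le 1$ require $\lambda \ge 1/C$. In view of Lemma \ref{Laway}, $\lambda_\ast \ge 1/C$.
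\end{proof}

\section{Proof of Theorem \ref{T3}}

The condition $N \le N_p$ is equivalent to each of the inequalities
\begin{equation} \label{dim}
N\, (p^\ast - p) \ge N + p', \qquad q\, (p^\ast - p) \ge p^\ast - 1.
\end{equation}
They imply $p < p^\ast - 1$ and $q > 1$. In particular, $\omega(t) = t^{p'}/\Psi_p(t)$, and $\omega$ is nondecreasing.

First we prove a local version of \eqref{weak}. The argument is the Moser iteration for supersolutions, as in \cite{Tru}, with a measure added to the equation.

\begin{lemma} \label{Llocal}
Let $v \ge 0$ be Lipschitz on $B_2$, let $0 \le g \in L^\infty(B_2)$, and let $\nu \ge 0$ be a Borel measure on $B_2$ such that
\begin{equation} \label{meas}
\int |\nabla v|^{p-2}\, \nabla v \cdot \nabla \varphi = \int g \varphi - \int \varphi\, d\nu
\end{equation}
for all Lipschitz $\varphi$ with compact support in $B_2$. If $\int_{B_2} v + \nu(B_2) \le \Lambda$, then
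\[
\int_{B_1} g \le C, \qquad \vol{\set{v > k} \cap B_1} \le C k^{-q} \quad \text{for all } k > 0,
\]
where $C$ depends only on $N$, $p$, and $\Lambda$.
\end{lemma}

\begin{proof}
Call a function \emph{controlled} if its integral over each $B_R$, $R < 2$, is bounded in terms of $R$, $N$, $p$, $\Lambda$, and the exponents in its definition. Let $w = 1 + v$, $0 < s < p - 1$, and $\zeta \in C^\infty_0(B_2,[0,1])$. Take $\varphi = w^{s - p + 1} \zeta^p$ in \eqref{meas}. Since $0 \le \varphi \le 1$, the right-hand side is at least $- \Lambda$, and Young's inequality gives
\begin{equation} \label{cacc}
\int w^{s-p}\, |\nabla v|^p\, \zeta^p \le C_s \left(\Lambda + \int w^s\, |\nabla \zeta|^p\right).
\end{equation}
By this and the Sobolev inequality for $\zeta w^{s/p}$, if $w^s$ is controlled, then so is $w^{s p^\ast/p}$. By hypothesis, $w^s$ is controlled for $s \le 1$. After finitely many steps, $w^s$ is therefore controlled for any given $s < (p-1)\, p^\ast/p = q$.

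Choose $s < p - 1$ so close to $p - 1$ that $(p - s)(p - 1) < q$. By Young's inequality,
\[
|\nabla v|^{p-1} \le w^{s-p}\, |\nabla v|^p + w^{(p-s)(p-1)},
\]
so $|\nabla v|^{p-1}$ is controlled by \eqref{cacc}. Now fix $\zeta$ with $\zeta = 1$ on $B_1$. Taking $\varphi = \zeta^p$ in \eqref{meas} gives $\int g \zeta^p \le C$. Taking $\varphi = v_k \zeta^p$, where $v_k = \min \set{v,k}$, then gives $\int |\nabla v_k|^p \zeta^p \le Ck$. Since $v_k^p \le k\, w^{p-1}$, it follows that $\int |\nabla (\zeta v_k)|^p \le Ck$. The Sobolev inequality gives $k^p \vol{\set{v > k} \cap B_1}^{p/p^\ast} \le Ck$, as required.
\end{proof}

Next we convert bounds of this kind into an $L^p$ estimate. This is where the dimension $N_p$ enters.

\begin{lemma} \label{Lint}
Let $N \le N_p$, $T > 0$, and $0 < \rho \le 5$. Suppose that $u \ge 0$ is measurable on a set $E$ and that
\[
\vol{E} \le \Lambda \rho^N, \qquad \int_E u^{p^\ast - 1} \le \Lambda\, T \rho^N, \qquad \vol{\set{u > k} \cap E} \le \Lambda\, (T \rho^N)^{p^\ast/p}\, k^{-q}
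\]
for all $k > 0$. Then $\int_E u^p \le C\, \Psi_p(T)\, \rho^{N + p'}$, where $C$ depends only on $N$, $p$, and $\Lambda$.
\end{lemma}

\begin{proof}
Put $m = T \rho^N$ and $k_0 = T^{1/(p-1)} \rho^{p'}$, so that $m^{p^\ast/p} = \rho^N k_0^q$. Since $p < p^\ast - 1$,
\[
\int_{E \cap \set{u \le k_0}} u^p \le \Lambda \rho^N k_0^p = \Lambda\, T^{p'} \rho^{N + p' + p}, \qquad \int_{E \cap \set{u > 1/m}} u^p \le \Lambda\, m^{p^\ast - p}.
\]
On the remaining levels we use the bound on the distribution function. If $q > p$, splitting at $k_0$ gives $\int_E u^p \le C\, T^{p'} \rho^{N + p' + p}$. If $q < p$, splitting at $1/m$ gives $\int_E u^p \le C m^{p^\ast - p} = C\, T^{p^\ast - p} \rho^{N (p^\ast - p)}$, and we use \eqref{dim}. If $q = p$, then $\rho^N k_0^p = m^{p^\ast/p} = m^{p^\ast - p}$, and splitting at both levels gives
\[
\int_E u^p \le C \rho^N k_0^p \left(1 + \log_+ \frac{1}{m k_0}\right) \le C\, T^{p'} L(T)\, \rho^{N + p' + p} L(\rho).
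\]
Since $\rho^p L(\rho)$ is bounded on $(0,5]$, the conclusion follows in each case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $u$ be a weak solution of \eqref{P}. We will show that $\omega(\mu) \le C \lambda$. Since $u \in C^1(\overline\Omega)$, it satisfies the Pohozaev identity
\[
\lambda \int u^p = \left(N - \frac{N-p}{p}\right) \mu \int u + \frac{1}{p'} \int_{\partial\Omega} |\nabla u|^p\, (x \cdot n)\, d\calH^{N-1}
\]
(see Guedda and V\'eron \cite[Theorem 1.1]{GV} and Degiovanni et al.\ \cite{DMS}). Define measures on $\R^N$ by
\begin{gather*}
\tau(F) = \mu \int_F u + \int_{F \cap \partial\Omega} |\nabla u|^p\, d\calH^{N-1},\\
\nu(F) = \mu \vol{F \cap \Omega} + \int_{F \cap \partial\Omega} |\nabla u|^{p-1}\, d\calH^{N-1},
\end{gather*}
and put $T = \tau(\R^N)^{1/p'}$. As $\Omega$ is strictly star-shaped,
\begin{equation} \label{poho}
T^{p'} \le C \lambda \int u^p.
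\end{equation}
Let $g = \lambda u^{p-1} + u^{p^\ast - 1}$. The field $|\nabla u|^{p-2}\, \nabla u$ is continuous on $\overline\Omega$, has bounded divergence in $\Omega$, and has outer normal component $- |\nabla u|^{p-1}$ on $\partial\Omega$. By the divergence theorem, the zero extension of $u$ therefore satisfies \eqref{meas} for every Lipschitz $\varphi$ on $\R^N$.

Suppose first that $T \ge \mu$. Taking $\varphi = 1$ and using the H\"older inequality gives $\int g = \nu(\R^N) \le C\, (\mu + T) \le CT$. The proof of \eqref{weak} applies to $u$ with $M = \int g$, so the hypotheses of Lemma \ref{Lint} hold with $E = \Omega$ and $\rho = 1$. By \eqref{poho}, $T^{p'} \le C \lambda\, \Psi_p(T)$, and hence $\omega(\mu) \le \omega(T) \le C \lambda$.

Now suppose that $T < \mu$. For $x \in \Omega$, let
\[
r(x) = \sup \set{r > 0 : \tau(B_r(x)) \ge \mu^{p'} r^{N + p'}}.
\]
Then $r(x) > 0$ since $u(x) > 0$, and $r(x) \le 1$ since $T < \mu$. By the Vitali covering lemma, there is an at most countable family of disjoint balls $B_{r_i}(x_i)$, $r_i = r(x_i)$, such that the balls $B_{5 r_i}(x_i)$ cover $\Omega$. By the definition of $r_i$,
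\begin{equation} \label{stop}
\tau(B_{r_i}(x_i)) \ge \mu^{p'} r_i^{N + p'}, \qquad \tau(B_{10 r_i}(x_i)) \le \mu^{p'} (10\, r_i)^{N + p'}.
\end{equation}
Fix $i$ and let $\rho = 5 r_i \le 5$. The second inequality in \eqref{stop} gives
\[
\int_{B_{2\rho}(x_i)} u \le C \mu^{1/(p-1)} \rho^{N + p'}.
\]
Together with the H\"older inequality and $\calH^{N-1}(\partial\Omega \cap B_{2\rho}(x_i)) \le C \rho^{N-1}$, it also gives
\[
\nu(B_{2\rho}(x_i)) \le C \mu \rho^N + C \rho^{(N-1)/p} \left(\mu^{p'} \rho^{N + p'}\right)^{1/p'} = C \mu \rho^N \left(1 + \rho^{1/p'}\right) \le C \mu \rho^N.
\]
So Lemma \ref{Llocal} applies, with $\Lambda$ depending only on $p$ and $\Omega$, to
\[
v(y) = \frac{u(x_i + \rho y)}{\mu^{1/(p-1)} \rho^{p'}}, \qquad \widetilde g(y) = \frac{g(x_i + \rho y)}{\mu}, \qquad \widetilde\nu(F) = \frac{\nu(x_i + \rho F)}{\mu \rho^N}.
\]
Scaling back, we obtain
\[
\int_{B_\rho(x_i)} u^{p^\ast - 1} \le C \mu \rho^N, \qquad \vol{\set{u > k} \cap B_\rho(x_i)} \le C\, (\mu \rho^N)^{p^\ast/p}\, k^{-q}.
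\]
Lemma \ref{Lint}, with $\mu$ in place of $T$, then gives $\int_{B_{5 r_i}(x_i)} u^p \le C\, \Psi_p(\mu)\, r_i^{N + p'}$. We sum over $i$ and use the first inequality in \eqref{stop}, the disjointness of the balls, and \eqref{poho}:
\[
\int u^p \le C\, \frac{\Psi_p(\mu)}{\mu^{p'}} \sum_i \tau(B_{r_i}(x_i)) \le \frac{C\, T^{p'}}{\omega(\mu)} \le \frac{C \lambda}{\omega(\mu)} \int u^p.
\]
Thus $\omega(\mu) \le C \lambda$ in this case as well, and the theorem holds with any $a < 1/C$.
\end{proof}

\end{document}
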